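\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ee}{\varepsilon}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\aco}{\overline{\operatorname{abs\,co}}^{\,\mathrm{weak}^*}}

\begin{document}
\title{A short approach to $q$-summable Szlenk index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Causey proved that the operators with $\xi$-$q$-summable Szlenk index are those on which a seminorm $\alpha_{\xi,p}$, defined through weakly null trees, is finite. He also showed that they form a Banach ideal, and he located this ideal among those defined by the Szlenk index and by asymptotic smoothness. We give a short, self-contained proof of this theorem for every ordinal $\xi$. A single limit along an ultrafilter on the branches of a tree replaces the stabilization theory used previously, and it yields an exact formula for $\alpha_{\xi,p}$ on any weak$^*$-compact set. The same limit gives the invariance of $\alpha_{\xi,p}$ under absolutely convex hulls and a direct proof of the required renorming theorem.
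\end{abstract}

\thanks{2020 \textit{Mathematics Subject Classification}. Primary: 46B03, 46B06; Secondary: 47L20.}
\thanks{\textit{Key words}: Szlenk index, ultrafilters, operator ideals, asymptotic smoothness.}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Pisier \cite{P}, uniformly smooth renormings of power type are governed by upper $\ell_p$ estimates for martingale differences. In the asymptotic theory, weakly null trees take the place of martingales, and the dual invariant is the Szlenk index \cite{Sz}. Knaust, Odell, and Schlumprecht \cite{KOS} constructed asymptotically uniformly smooth norms on the separable spaces of Szlenk index $\omega$. Godefroy, Kalton, and Lancien \cite{GKL} determined the supremum of the attainable power types and studied the endpoint condition of summable Szlenk index. Transfinite smoothness of operators was introduced by Causey and Dilworth \cite{CD}, and its power types were analyzed by Causey \cite{C3,AUF}.

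In \cite{Cq}, Causey attached to an operator $A$ numbers $\alpha_{\xi,p,n}(A)$ which measure upper $\ell_p^n$ estimates along weakly null trees with $n$ levels, each of order $\omega^\xi$. He compared them with a transfinite form of summability of the Szlenk index. Write $\mathfrak A_{\xi,p}$ for the operators with $\alpha_{\xi,p}(A):=\sup_n\alpha_{\xi,p,n}(A)<\infty$, $\mathfrak D_\xi$ for those with $Sz(A)\leqslant\omega^\xi$, and $\mathfrak T_{\xi,p}$ for those which are $\xi$-$p$-asymptotically uniformly smoothable. All definitions are recalled below. Spaces may be real or complex and need not be separable, and $q$ is always the exponent conjugate to $p$. Our purpose is to give a simpler proof of the main theorem of that paper.

\begin{theorem}[{\cite[Theorem 1.1]{Cq}}]\label{main}
Let $\xi$ be an ordinal and $1<p\leqslant\infty$.
\begin{enumerate}[(i)]
\item With the norm $\mathfrak a_{\xi,p}(A)=\|A\|+\alpha_{\xi,p}(A)$, the class $\mathfrak A_{\xi,p}$ is a Banach ideal.
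\item An operator belongs to $\mathfrak A_{\xi,p}$ if and only if it has $\xi$-$q$-summable Szlenk index.
\item $Sz(A)\leqslant\omega^{\xi+1}$ if and only if $\lim_n\alpha_{\xi,p,n}(A)/n^{1/q}=0$. In particular, the latter condition does not depend on $p$.
\item We have $\mathfrak D_\xi\subsetneq\mathfrak A_{\xi,p}\subsetneq\mathfrak D_{\xi+1}$ and $\mathfrak T_{\xi,p}\subset\mathfrak A_{\xi,p}$. If $p<r\leqslant\infty$, then
$$\mathfrak D_\xi\subsetneq\mathfrak A_{\xi,r}\subsetneq\mathfrak T_{\xi,p}\subset\mathfrak A_{\xi,p}\subsetneq\mathfrak D_{\xi+1}.$$
\end{enumerate}
\end{theorem}

We have corrected two misprints in the statement in \cite{Cq}. The limit sign in (iii) is absent there, and the chain in (iv) is printed with $r<p$. Proposition \ref{examples} shows that the order must be $p<r$.

The quantities $\alpha_{\xi,p,n}$ make sense for weak$^*$-compact sets, and we prove (ii) and (iii) in that generality. We also recover the following result, in which $\mathbf p_\xi$ is the $\xi$-Szlenk power type.

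\begin{theorem}[{\cite[Theorem 1.2 and Section 4]{Cq}}]\label{hull}
Let $K\subset X^*$ be non-empty and weak$^*$-compact, and let $\xi$ be an ordinal.
\begin{enumerate}[(i)]
\item $\alpha_{\xi,p,n}(K)=\alpha_{\xi,p,n}(\aco(K))$ for all $n\in\nn$ and $1\leqslant p\leqslant\infty$.
\item The exponent conjugate to $\max\{1,\mathbf p_\xi(K)\}$ is $\sup\{p\in[1,\infty]:\alpha_{\xi,p}(K)<\infty\}$.
\end{enumerate}
\end{theorem}

The difficulty in \cite{Cq} is that $\alpha_{\xi,p,n}$ is defined by weighted averages, and the weights are disturbed on passing to a subtree. This is overcome there with cofinal sets, level maps, and a four-part stabilization lemma from \cite{AUF}, which turn large averages into a subtree with uniformly large values. Results of \cite{CAlt,C3} then connect such subtrees with the Szlenk derivation, and (iv) rests on the renorming theorem and the examples of \cite{C3}. We know of no other proof for general $\xi$. For $\xi=0$, where there are no averages, see \cite{Csum,CFL} and the monograph \cite{BL}.

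We avoid stabilization altogether. The maximal branches of the tree carry a natural ultrafilter, and Lemma \ref{limit} shows that the limit of functionals which are large on the averages already lies in the desired derived set. We state that lemma for the derivation $d_\ee$ obtained by using nets in Szlenk's original definition. It then gives the following identity, which appears to be new.

\begin{theorem}\label{formula}
Let $K\subset X^*$ be non-empty and weak$^*$-compact. For every ordinal $\xi$, $n\in\nn$, and $1\leqslant p\leqslant\infty$,
$$\alpha_{\xi,p,n}(K)=\sup\bigl\{\|(\ee_i)_{i=1}^n\|_q:\ \ee_i\geqslant0,\ d^{\omega^\xi}_{\ee_1}\cdots d^{\omega^\xi}_{\ee_n}(K)\neq\varnothing\bigr\}.$$
\end{theorem}

Parts (ii) and (iii) of Theorem \ref{main} follow from this by counting. The proof also shows that the infimum over branches in the definition of $\alpha_{\xi,p,n}$ can be replaced by a limit, which makes the triangle inequality and Theorem \ref{hull}(i) immediate. A second application of Lemma \ref{limit} gives the renorming in (iv), and one family of diagonal operators separates all the classes.

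No result from the papers mentioned above is used in our proofs. Apart from basic functional analysis and ultrafilters, we need only the Cantor--Bendixson derivatives of ordinal intervals. We do not revisit the applications in \cite{Cq} to embeddings, tensor products, and direct sums.

\section{Combinatorial preliminaries}

\subsection{The trees and their averages}

A \emph{tree} is a set $T$ of non-empty finite sequences which contains the non-empty initial segments of its members. We write $s\leqslant t$ if $s$ is an initial segment of $t$, $s\smallfrown t$ for concatenation, and $MAX(T)$ for the set of maximal members. Put $T^0=T$ and $T^{\gamma+1}=T^\gamma\setminus MAX(T^\gamma)$, and take intersections at limit ordinals. The \emph{order} of $T$ is the least $\gamma$ with $T^\gamma=\varnothing$.

For a directed set $D$, the tree $T.D$ consists of the sequences $(\gamma_j,u_j)_{j=1}^k$ with $(\gamma_j)_{j=1}^k\in T$ and $u_j\in D$. A collection $(x_t)_{t\in T.D}$ in a Banach space is \emph{weakly null} if each net of the form $(x_{t\smallfrown(\gamma,u)})_{u\in D}$ is weakly null, where $t$ may be empty.

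We recall Causey's weighted trees $\Gamma_{\xi,n}$ \cite{C,C3,Cq}, which are modeled on the repeated averages of \cite{AMT}. The tree $\Gamma_{\xi,n}$ is divided into $n$ \emph{levels}. Below, $\gamma+T$ is the copy of $T$ obtained by adding $\gamma$ on the left of every entry. Copies keep their weights unless stated otherwise.
\begin{enumerate}[(a)]
\item $\Gamma_{0,1}=\{(0)\}$, with weight $1$.
\item $\Gamma_{\xi,n+1}$ is obtained from $\omega^\xi n+\Gamma_{\xi,1}$, its first level, by appending a copy of $\Gamma_{\xi,n}$ to each maximal member. These copies make up levels $2,\ldots,n+1$.
\item $\Gamma_{\xi+1,1}=\bigcup_{n\in\nn}\Gamma_{\xi,n}$, with the weights on the $n$th piece divided by $n$.
\item For a limit ordinal $\xi$, $\Gamma_{\xi,1}=\bigcup_{\zeta<\xi}(\omega^\zeta+\Gamma_{\zeta+1,1})$.
\end{enumerate}
By induction, $\Gamma_{\xi,n}$ has order $\omega^\xi n$, its members are strictly decreasing sequences in $[0,\omega^\xi n)$, and a member is on level $i$ exactly when its last entry lies in $[\omega^\xi(n-i),\omega^\xi(n-i+1))$. Members of different pieces in (c) or (d) have different first entries. Along a maximal branch, the weights on each level add up to $1$.

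The tree $\Gamma_{\xi,n}.D$ inherits levels and weights $\mathbb P_{\xi,n}$ from $\Gamma_{\xi,n}$. With $D$ understood, let $M_{\xi,n}=MAX(\Gamma_{\xi,n}.D)$. The \emph{averages} of a collection $(x_s)_{s\in\Gamma_{\xi,n}.D}$ are the convex combinations
$$z_i^t=\sum_{s\leqslant t,\ s\text{ on level }i}\mathbb P_{\xi,n}(s)x_s\qquad(t\in M_{\xi,n},\ 1\leqslant i\leqslant n).$$

\subsection{Limits over branches}

On each of the directed sets $D$, $\nn$, and $[0,\xi)$ for limit $\xi$, choose any ultrafilter containing the tails. The four clauses above give identifications
$$M_{0,1}=D,\quad M_{\xi,n+1}=\bigsqcup_{v\in M_{\xi,1}}M_{\xi,n},\quad M_{\xi+1,1}=\bigsqcup_{n\in\nn}M_{\xi,n},\quad M_{\xi,1}=\bigsqcup_{\zeta<\xi}M_{\zeta+1,1},$$
the last for limit $\xi$. We use them to put an ultrafilter on every $M_{\xi,n}$, by the classical operation of summing ultrafilters \cite{F}. Namely, if $M=\bigsqcup_{j\in J}M_j$, where $J$ and the $M_j$ already carry ultrafilters, a set $E\subset M$ is declared large when $E\cap M_j$ is large for a large set of $j$. Here ``large'' means ``in the ultrafilter.'' We say that a property holds for \emph{most} $t$ if it holds on a large set.

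Limits over these index sets are taken along the ultrafilters, and limits of functionals are weak$^*$ limits. Any map $g$ from $M$ into a compact Hausdorff space has a limit, and
\begin{equation}\label{fubini}
\lim_{t\in M}g(t)=\lim_{j\in J}\ \lim_{t\in M_j}g(t).
\end{equation}

\section{Szlenk index}

Let $K\subset X^*$ be weak$^*$-compact and $\ee>0$. A point $x^*\in K$ belongs to $s_\ee(K)$ if $\diam(V\cap K)>\ee$ for all weak$^*$ neighborhoods $V$ of $x^*$. It belongs to $d_\ee(K)$ if, for every such $V$ and every weak neighborhood $U$ of $0$ in $X$,
$$\re y^*(x)\geqslant\ee\quad\text{for some }y^*\in V\cap K\text{ and }x\in U\cap B_X.$$
For $\ee\leqslant0$, put $s_\ee(K)=d_\ee(K)=K$. Both derived sets are weak$^*$-compact, increase with $K$, and decrease with $\ee$. The iterates $s_\ee^\gamma$ and $d_\ee^\gamma$ are formed with intersections at limit ordinals. The Szlenk index $Sz(K)$ is the least $\gamma$ such that $s_\ee^\gamma(K)=\varnothing$ for all $\ee>0$, and is $\infty$ if there is no such $\gamma$. Each notion defined for sets is applied to an operator $A:X\to Y$ by taking $K=A^*B_{Y^*}$.

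The two derivations are equivalent. The argument is standard; compare \cite{AJO,CAlt}.

\begin{lemma}\label{compare}
If $0<\delta<\ee$, then $d_\ee(K)\subset s_\delta(K)$ and $s_{4\ee}(K)\subset d_\delta(K)$.
\end{lemma}

\begin{proof}
If $x^*\in d_\ee(K)$, use $U=\{x:|x^*(x)|<\ee-\delta\}$ to find, in each neighborhood of $x^*$, some $y^*\in K$ with $\|y^*-x^*\|>\delta$.

If $x^*\in s_{4\ee}(K)$, there are nets $y_\lambda^*\to x^*$ in $K$ and $(u_\lambda)$ in $B_X$ with $\re(y_\lambda^*-x^*)(u_\lambda)>2\ee$. Pass to a subnet along which $(u_\lambda)$ converges weak$^*$ in $X^{**}$. Given $U$ and $V$, fix $\mu$ such that for all $\lambda\geqslant\mu$ we have $y^*_\lambda\in V$, $x_\lambda:=(u_\lambda-u_\mu)/2\in U$, and $|x^*(x_\lambda)|<(\ee-\delta)/2$. Then $x_\lambda\in B_X$, and for sufficiently large $\lambda$,
$$\re y_\lambda^*(x_\lambda)\geqslant\ee-\tfrac12|(y_\lambda^*-x^*)(u_\mu)|-|x^*(x_\lambda)|>\delta.$$
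Hence $x^*\in d_\delta(K)$.
\end{proof}

By monotonicity, these inclusions pass to transfinite iterates and their compositions.

Now fix $\xi$ and suppose $K\neq\varnothing$. Call $(\ee_i)_{i=1}^n\in[0,\infty)^n$ \emph{admissible} if $s^{\omega^\xi}_{\ee_1}\cdots s^{\omega^\xi}_{\ee_n}(K)\neq\varnothing$, and put
\begin{align*}
\Sigma_{\xi,q,n}(K)&=\sup\{\|(\ee_i)_{i=1}^n\|_q:(\ee_i)_{i=1}^n\text{ admissible}\},\\
N_\xi(K,\ee)&=\sup\{k\in\nn\cup\{0\}:s_\ee^{\omega^\xi k}(K)\neq\varnothing\}.
\end{align*}
For $q<\infty$, the set $K$ has \emph{$\xi$-$q$-summable Szlenk index} if $\sup_n\Sigma_{\xi,q,n}(K)<\infty$. Its \emph{$\xi$-Szlenk power type} is
$$\mathbf p_\xi(K)=\limsup_{\ee\to0^+}\frac{\log(1+N_\xi(K,\ee))}{|\log\ee|}\in[0,\infty].$$
The next proposition consists of counting arguments. Similar counts are made on stabilized trees in \cite[Section 4]{Cq}.

\begin{proposition}\label{count}
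Let $1\leqslant q<\infty$.
\begin{enumerate}[(i)]
\item $Sz(K)\leqslant\omega^\xi$ if and only if $\Sigma_{\xi,q,n}(K)=0$ for all $n$.
\item $Sz(K)\leqslant\omega^{\xi+1}$ if and only if $\Sigma_{\xi,q,n}(K)/n^{1/q}\to0$.
\item If $K$ has $\xi$-$q$-summable Szlenk index, then $\mathbf p_\xi(K)\leqslant q$. If $\mathbf p_\xi(K)<q$, then $K$ has $\xi$-$q$-summable Szlenk index.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\Sigma_n=\Sigma_{\xi,q,n}(K)$ and $N(\ee)=N_\xi(K,\ee)$ for $\ee>0$. Constant sequences show that $\Sigma_n\geqslant\ee n^{1/q}$ when $n\leqslant N(\ee)$. By monotonicity, an admissible sequence has at most $N(\ee)$ entries $\geqslant\ee$, and it has none exceeding $\diam K$. These two facts give (i), since $Sz(K)\leqslant\omega^\xi$ means that $N$ vanishes.

By compactness, $Sz(K)\leqslant\omega^{\xi+1}$ if and only if $N(\ee)<\infty$ for all $\ee>0$. In that case $\Sigma_n\leqslant\ee n^{1/q}+N(\ee)\diam K$ for all $\ee$ and $n$. Otherwise there is $\ee>0$ with $\Sigma_n\geqslant\ee n^{1/q}$ for all $n$. This proves (ii).

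If $\sup_n\Sigma_n=C<\infty$, then $N(\ee)\leqslant(C/\ee)^q$, so $\mathbf p_\xi(K)\leqslant q$. If $\mathbf p_\xi(K)<u<q$, there is $C$ with $N(\ee)\leqslant C\ee^{-u}$ for all $\ee>0$. The $k$th largest entry of an admissible sequence is then at most $(C/k)^{1/u}$, and $\sum_kk^{-q/u}<\infty$.
\end{proof}

\section{The quantities $\alpha_{\xi,p,n}(K)$}

For a non-empty, weak$^*$-compact $K\subset X^*$, let $r_K(x)=\max_{x^*\in K}\re x^*(x)$. Thus $r_K(x)=\|Ax\|$ if $K=A^*B_{Y^*}$. The quantities of \cite{Cq} are
\begin{equation}\label{alpha}
\alpha_{\xi,p,n}(K)=\sup\ \inf_{t\in M_{\xi,n}}r_K\Bigl(\sum_{i=1}^na_iz_i^t\Bigr),\qquad\alpha_{\xi,p}(K)=\sup_n\alpha_{\xi,p,n}(K).
\end{equation}
The first supremum runs over all $(a_i)_{i=1}^n\in B_{\ell_p^n}$, all directed sets $D$, and all weakly null collections $(x_s)_{s\in\Gamma_{\xi,n}.D}\subset B_X$.

The following lemma is the main step of the paper.

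\begin{lemma}\label{limit}
Let $K\subset X^*$ be weak$^*$-compact and let $(x_s)_{s\in\Gamma_{\xi,n}.D}\subset B_X$ be weakly null. Let $(x_t^*)_{t\in M_{\xi,n}}$ be bounded in $X^*$, with $x_t^*\in K$ for most $t$. Put
$$x^*=\lim_tx_t^*,\qquad b_i=\lim_t\re x_t^*(z_i^t).$$
Then $x^*\in d^{\omega^\xi}_{\ee_1}\cdots d^{\omega^\xi}_{\ee_n}(K)$ for all real numbers $\ee_1<b_1,\ldots,\ee_n<b_n$.
\end{lemma}

\begin{proof}
We argue for all $K$ and all collections at once, by induction along clauses (a)--(d), and use \eqref{fubini} throughout. Changing the $x_t^*$ outside a large set affects no limit, so we may assume that they all lie in $K$. When $n=1$, we write $\ee=\ee_1$ and assume $\ee>0$, since otherwise the assertion is only that $x^*\in K$.

(a) Here $M_{0,1}=D$ and $z_1^t=x_t$. Along the ultrafilter, $x_t\to0$ weakly and $x_t^*\to x^*$, while $\re x_t^*(x_t)>\ee$ for most $t$. Thus $x^*\in d_\ee(K)$.

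(b) Write $t\in M_{\xi,n+1}$ as $(v,w)\in M_{\xi,1}\times M_{\xi,n}$, and let $y_v^*=\lim_wx^*_{(v,w)}$. For most $v$, the finitely many inequalities
$$\lim_w\re x^*_{(v,w)}\bigl(z_i^{(v,w)}\bigr)>\ee_i\qquad(2\leqslant i\leqslant n+1)$$
all hold. For these $v$, the case $(\xi,n)$, applied to the copy of $\Gamma_{\xi,n}.D$ above $v$, gives
$$y_v^*\in L:=d^{\omega^\xi}_{\ee_2}\cdots d^{\omega^\xi}_{\ee_{n+1}}(K).$$
The first average $z_1^{(v,w)}=z_1^v$ does not depend on $w$, so $b_1=\lim_v\re y_v^*(z_1^v)$. The case $(\xi,1)$, applied to $L$, now gives $x^*=\lim_vy_v^*\in d^{\omega^\xi}_{\ee_1}(L)$.

(c) Restrict the vectors and functionals to the piece $\Gamma_{\xi,m}.D$ of $\Gamma_{\xi+1,1}.D$. Let $y_m^*$ and $b_{m,1},\ldots,b_{m,m}$ be the limits which the lemma associates with this $m$-level tree, and put $k_m=|\{i:b_{m,i}>\ee\}|$. Apply the case $(\xi,m)$ with $\ee$ in these $k_m$ positions and sufficiently negative numbers in the others. It gives $y_m^*\in d_\ee^{\omega^\xi k_m}(K)$. If $K\subset RB_{X^*}$, then
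$$\ee<b_1=\lim_m\frac1m\sum_{i=1}^mb_{m,i}\leqslant\ee+R\lim_m\frac{k_m}m.$$
So for each $k\in\nn$ we have $k_m\geqslant k$ for most $m$. The derived sets are closed and decreasing, and therefore
$$x^*=\lim_my_m^*\in\bigcap_kd_\ee^{\omega^\xi k}(K)=d_\ee^{\omega^{\xi+1}}(K).$$

(d) Let $y_\zeta^*$ be the limit of $x_t^*$ over the piece $M_{\zeta+1,1}$. For most $\zeta<\xi$, the limit of $\re x_t^*(z_1^t)$ over that piece exceeds $\ee$, and then $y_\zeta^*\in d_\ee^{\omega^{\zeta+1}}(K)$. Since the tails of $[0,\xi)$ are large, $x^*=\lim_\zeta y_\zeta^*$ lies in $\bigcap_{\zeta<\xi}d_\ee^{\omega^{\zeta+1}}(K)=d_\ee^{\omega^\xi}(K)$.
\end{proof}

The converse is the usual construction of a tree from a derived set, as in \cite{AJO,CAlt}. With $d_\ee$ in place of $s_\ee$, it loses no constant.

\begin{lemma}\label{grow}
Let $x^*\in d^{\omega^\xi}_{\ee_1}\cdots d^{\omega^\xi}_{\ee_n}(K)$, where $\ee_i\geqslant0$. Let $V$ be a weak$^*$-open set containing $x^*$, let $\delta>0$, and let $D$ be the set of weak neighborhoods of $0$, directed by reverse inclusion. There are a weakly null collection $(x_t)\subset B_X$ and functionals $(x_t^*)\subset V\cap K$, both indexed by $\Gamma_{\xi,n}.D$, such that
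$$\re x_t^*(x_s)>\ee_i-\delta\quad\text{whenever $s\leqslant t$ and $s$ is on level $i$.}$$
\end{lemma}

\begin{proof}
Put $K_0=K$ and $K_{\gamma+1}=d_{\ee_i}(K_\gamma)$ for $\omega^\xi(n-i)\leqslant\gamma<\omega^\xi(n-i+1)$, and take intersections at limit ordinals. Then $x_\varnothing^*:=x^*\in K_{\omega^\xi n}$. We choose $x_t$ and $x_t^*$ by induction on the length of $t$, so that in addition $x_t^*\in K_\gamma$ when $\gamma$ is the last ordinal in $t$.

Let $t=t'\smallfrown(\gamma,U)$ be on level $i$. The ordinals in $t$ decrease strictly, so $x_{t'}^*\in K_{\gamma+1}=d_{\ee_i}(K_\gamma)$. Membership in $V$ and the finitely many inequalities required for $s\leqslant t'$ define a weak$^*$ neighborhood $W$ of $x_{t'}^*$. Choose $x_t^*\in W\cap K_\gamma$ and $x_t\in U\cap B_X$ with $\re x_t^*(x_t)\geqslant\ee_i$. (If $\ee_i=0$, take $x_t^*=x_{t'}^*$ and $x_t=0$.) The condition $x_t\in U$ makes the collection weakly null.
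\end{proof}

Let $E_{\xi,n}(K)$ be the set of $(\ee_i)_{i=1}^n\in[0,\infty)^n$ with $d^{\omega^\xi}_{\ee_1}\cdots d^{\omega^\xi}_{\ee_n}(K)\neq\varnothing$. The next result contains Theorem \ref{formula}.

\begin{theorem}\label{duality}
Let $K\subset X^*$ be non-empty and weak$^*$-compact, and let $1\leqslant p\leqslant\infty$. Then
$$\alpha_{\xi,p,n}(K)=\sup\ \lim_tr_K\Bigl(\sum_{i=1}^na_iz_i^t\Bigr)=\sup\{\|(\ee_i)\|_q:(\ee_i)\in E_{\xi,n}(K)\},$$
where the first supremum has the same range as in \eqref{alpha}. Consequently,
\begin{equation}\label{four}
\alpha_{\xi,p,n}(K)\leqslant\Sigma_{\xi,q,n}(K)\leqslant4\alpha_{\xi,p,n}(K).
\end{equation}
\end{theorem}

\begin{proof}
The first quantity is at most the second, because an infimum is at most a limit.

Fix a weakly null collection in $B_X$ and $(a_i)\in B_{\ell_p^n}$. After multiplying each level by a unimodular scalar, we may assume $a_i\geqslant0$. Choose $x_t^*\in K$ attaining $r_K(\sum_ia_iz_i^t)$, and let $b_i$ be as in Lemma \ref{limit}. Writing $b^+=\max\{b,0\}$, we have
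$$\lim_tr_K\Bigl(\sum_ia_iz_i^t\Bigr)=\sum_ia_ib_i\leqslant\|(b_i^+)\|_q.$$
By that lemma, $((b_i-\delta)^+)_{i=1}^n\in E_{\xi,n}(K)$ for every $\delta>0$. So the second quantity is at most the third.

Let $(\ee_i)\in E_{\xi,n}(K)$ and $\delta>0$. For non-negative $(a_i)\in B_{\ell_p^n}$, the collection of Lemma \ref{grow} satisfies $r_K(\sum_ia_iz_i^t)\geqslant\sum_ia_i(\ee_i-\delta)$ for all $t\in M_{\xi,n}$. So the third quantity is at most the first.

Finally, let $0<c<1$. By Lemma \ref{compare}, $(c\ee_i)$ is admissible whenever $(\ee_i)\in E_{\xi,n}(K)$, and $(c\ee_i/4)\in E_{\xi,n}(K)$ whenever $(\ee_i)$ is admissible. This gives \eqref{four}.
\end{proof}

For $\xi=0$ and $q=1$, the constants $1$ and $4$ already appear in \cite{Csum}. From \eqref{four} and Proposition \ref{count} we read off the following.

\begin{corollary}\label{char}
Let $K\subset X^*$ be non-empty and weak$^*$-compact, and let $1<p\leqslant\infty$.
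\begin{enumerate}[(i)]
\item $\alpha_{\xi,p}(K)=0$ if and only if $Sz(K)\leqslant\omega^\xi$.
\item $\alpha_{\xi,p}(K)<\infty$ if and only if $K$ has $\xi$-$q$-summable Szlenk index.
\item $\alpha_{\xi,p,n}(K)/n^{1/q}\to0$ if and only if $Sz(K)\leqslant\omega^{\xi+1}$.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Theorem \ref{hull}]
(i) Let $L=\aco(K)$, so that $r_L(x)=\max_{|\lambda|=1}r_K(\lambda x)$. Clearly $\alpha_{\xi,p,n}(K)\leqslant\alpha_{\xi,p,n}(L)$. Given $w_t=\sum_ia_iz_i^t$ as in \eqref{alpha}, choose unimodular $\lambda_t$ with $r_L(w_t)=r_K(\lambda_tw_t)$, and let $\lambda=\lim_t\lambda_t$. Since $r_K$ is Lipschitz and $(w_t)$ is bounded, Theorem \ref{duality} gives
$$\inf_tr_L(w_t)\leqslant\lim_tr_L(w_t)=\lim_tr_K(\lambda w_t)\leqslant\alpha_{\xi,p,n}(K).$$

(ii) Since $K$ is bounded, $\alpha_{\xi,1}(K)<\infty$. For $p>1$, Corollary \ref{char}(ii) and Proposition \ref{count}(iii) show that $\alpha_{\xi,p}(K)$ is finite if $q>\mathbf p_\xi(K)$ and infinite if $q<\mathbf p_\xi(K)$.
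\end{proof}

\section{Banach ideals}

A class $\mathfrak I$ of operators with a function $\iota$ is a \emph{Banach ideal} if the following hold: each $(\mathfrak I(X,Y),\iota)$ is a Banach space; it contains the rank one operators, on which $\iota$ equals the operator norm; and $BAC\in\mathfrak I$ with $\iota(BAC)\leqslant\|B\|\iota(A)\|C\|$ whenever $A\in\mathfrak I$ and the composition is defined.

\begin{theorem}\label{ideal}
For $1<p\leqslant\infty$ and every ordinal $\xi$, $(\mathfrak A_{\xi,p},\mathfrak a_{\xi,p})$ is a Banach ideal.
\end{theorem}

\begin{proof}
By Theorem \ref{duality}, $\alpha_{\xi,p}$ is the supremum of the norm-continuous seminorms $A\mapsto\lim_t\|A\sum_ia_iz_i^t\|$. Hence it is a lower semicontinuous seminorm with values in $[0,\infty]$. An $\mathfrak a_{\xi,p}$-Cauchy sequence $(A_k)$ converges in norm to some $A$, and
$$\alpha_{\xi,p}(A-A_k)\leqslant\liminf_{l\to\infty}\alpha_{\xi,p}(A_l-A_k)\longrightarrow0\qquad(k\to\infty).$$
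This proves completeness. A finite rank operator takes weakly null nets to norm null nets, so it has Szlenk index $1$ by Lemma \ref{compare} and $\alpha_{\xi,p}$ vanishes on it by Corollary \ref{char}(i). Finally, a contraction takes weakly null collections in the unit ball to collections of the same kind. So \eqref{alpha} gives $\alpha_{\xi,p}(BAC)\leqslant\|B\|\alpha_{\xi,p}(A)\|C\|$.
\end{proof}

We turn to the inclusions. Following \cite{CD,AUF}, for a non-zero operator $A:X\to Y$ and $\sigma\geqslant0$ let
$$\varrho_\xi(\sigma,A)=\sup\ \inf\{\|y+\sigma Az\|-1:t\in T.D,\ z\in\co(x_s:s\leqslant t)\}.$$
The supremum runs over $y\in B_Y$, trees $T$ of order $\omega^\xi$, directed sets $D$, and weakly null collections $(x_s)_{s\in T.D}\subset B_X$. It is non-negative, as the zero collection shows. We set $\varrho_\xi(\sigma,0)=0$. For $1<p<\infty$, $A\in\mathfrak T_{\xi,p}$ means that, for some equivalent norm on $Y$ and some $C$, we have $\varrho_\xi(\sigma,A)\leqslant C\sigma^p$ for all $\sigma$. For $\mathfrak T_{\xi,\infty}$, one requires instead that $\varrho_\xi(\sigma,A)=0$ for some $\sigma>0$.

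The first inclusion is a form of the familiar fact that, under a smoothness assumption, each derivation shrinks the dual ball by a definite amount; compare \cite{GKL,CD}.

\begin{proposition}\label{TA}
For $1<p\leqslant\infty$, $\mathfrak T_{\xi,p}\subset\mathfrak A_{\xi,p}$.
\end{proposition}

\begin{proof}
Let $0\neq A\in\mathfrak T_{\xi,p}$. By Theorem \ref{ideal}, we may assume that $Y$ already carries the good norm. For non-empty, weak$^*$-compact $L\subset K:=A^*B_{Y^*}$, put $h(L)=\sup\{r_L(x):\|Ax\|\leqslant1\}$. Then $0\leqslant h(L)\leqslant1$, and $r_L(x)\leqslant h(L)\|Ax\|$ for all $x$.

Suppose $\ee,\sigma\geqslant0$, $x^*\in d_\ee^{\omega^\xi}(L)$, $\|Ax\|\leqslant1$, and $\delta>0$. Apply Lemma \ref{grow} to $L$, with $n=1$ and $V=\{v^*:\re v^*(x)>\re x^*(x)-\delta\}$. For every $t$ and every $z\in\co(x_s:s\leqslant t)$,
$$\re x^*(x)-\delta+\sigma(\ee-\delta)\leqslant\re x_t^*(x+\sigma z)\leqslant h(L)\|Ax+\sigma Az\|.$$
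Take the infimum over $t$ and $z$, let $\delta\to0$, and take the supremum over $x^*$ and $x$. Since $h(L)\leqslant1$, we obtain
$$\sigma\ee\leqslant h(L)-h\bigl(d_\ee^{\omega^\xi}(L)\bigr)+\varrho_\xi(\sigma,A).$$
For $(\ee_i)\in E_{\xi,n}(K)$ and any $\sigma_i\geqslant0$, these inequalities telescope to
$$\sum_i\sigma_i\ee_i\leqslant1+\sum_i\varrho_\xi(\sigma_i,A).$$
If $\varrho_\xi(\sigma,A)\leqslant C\sigma^p$ for all $\sigma$, this gives $\|(\ee_i)\|_q\leqslant1+C$. If $\varrho_\xi(\sigma,A)=0$ for some $\sigma>0$, it gives $\|(\ee_i)\|_1\leqslant1/\sigma$. Theorem \ref{duality} finishes the proof.
\end{proof}

Next comes the renorming theorem of \cite{C3}, which for separable spaces and $\xi=0$ is due to \cite{GKL}. The idea of building a norm from a weighted series over the derivations at dyadic scales is an old one; see \cite{L,GKL}. In the version below, Lemma \ref{limit} verifies smoothness directly.

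\begin{theorem}\label{renorm}
If $1<p<\infty$ and $A:X\to Y$ satisfies $\mathbf p_\xi(A)<q$, then $A\in\mathfrak T_{\xi,p}$.
\end{theorem}

\begin{proof}
We may assume $\|A\|=1$. Let $K=A^*B_{Y^*}$. For $x^*\in K$ and $j\in\nn$, put
$$k_j(x^*)=\max\{k\geqslant0:x^*\in s_{2^{-j}}^{\omega^\xi k}(K)\},\qquad\phi(x^*)=\sum_{j=1}^\infty2^{-jq}k_j(x^*).$$
By hypothesis, $C:=\sum_j2^{-jq}N_\xi(K,2^{-j})<\infty$. Thus the series for $\phi$ converges uniformly, and $0\leqslant\phi\leqslant C$. Each $k_j$ is weak$^*$ upper semicontinuous and invariant under unimodular scalars, so the same is true of $\phi$. Define
$$f(y)=\max_{y^*\in B_{Y^*}}\bigl(\re y^*(y)+\phi(A^*y^*)\bigr)\qquad(y\in Y).$$
We claim that for all $y\in Y$, $\sigma\geqslant0$, and weakly null $(x_s)_{s\in\Gamma_{\xi,1}.D}\subset B_X$,
\begin{equation}\label{smooth}
\lim_tf(y+\sigma Az_1^t)\leqslant f(y)+(2\sigma)^p.
\end{equation}

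Choose $y_t^*$ attaining $f(y+\sigma Az_1^t)$. Put $x_t^*=A^*y_t^*$, $y^*=\lim_ty_t^*$, $x^*=A^*y^*$, and $b=(\lim_t\re x_t^*(z_1^t))^+\in[0,1]$. Since $k_j$ takes finitely many values, $k_j(x_t^*)$ equals some constant $m_j$ for most $t$. By uniform convergence, $\lim_t\phi(x_t^*)=\sum_j2^{-jq}m_j$. Most $x_t^*$ lie in the weak$^*$-compact set $s_{2^{-j}}^{\omega^\xi m_j}(K)$, so $k_j(x^*)\geqslant m_j$. If $2^{-j}<b$, Lemmas \ref{limit} and \ref{compare}, applied to that set, improve this to $k_j(x^*)\geqslant m_j+1$. When $b>0$, some $j\in\nn$ satisfies $b/2\leqslant2^{-j}<b$. So in all cases
$$\lim_t\phi(x_t^*)\leqslant\phi(x^*)-(b/2)^q.$$
It follows that
$$\lim_tf(y+\sigma Az_1^t)\leqslant\re y^*(y)+\phi(x^*)+\sigma b-(b/2)^q\leqslant f(y)+(2\sigma)^p,$$
where the last step is Young's inequality. This proves \eqref{smooth}.

The function $f$ is continuous, convex, and invariant under unimodular scalars, and $\|y\|\leqslant f(y)\leqslant\|y\|+C$. Hence $\{f\leqslant C+1\}$ is the unit ball of an equivalent norm $|\cdot|$ on $Y$. If $\eta>0$ and $f(w)\leqslant C+1+\eta$, then
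$$f\Bigl(\frac w{1+\eta}\Bigr)\leqslant\frac{f(w)+\eta f(0)}{1+\eta}\leqslant C+1,$$
so $|w|\leqslant1+\eta$. Therefore \eqref{smooth} gives $\inf_t|y+\sigma Az_1^t|\leqslant1+(2\sigma)^p$ whenever $|y|\leqslant1$.

It remains to pass from $\Gamma_{\xi,1}$ to an arbitrary tree $T$ of order $\omega^\xi$. There is a map $\theta:\Gamma_{\xi,1}\to T$, preserving lengths and initial segments, such that $\theta(t)\in T^\gamma$ when $t$ ends in $\gamma$. Indeed, if $t=(\gamma)$, choose a member of length one of the non-empty tree $T^\gamma$. If $t=t'\smallfrown(\gamma)$ with $t'\neq\varnothing$, then $\theta(t')\in T^{\gamma+1}$ has an immediate successor in $T^\gamma$. Leaving the coordinates in $D$ unchanged, $\theta$ pulls a weakly null collection on $T.D$ back to one on $\Gamma_{\xi,1}.D$. The averages of the new collection are convex combinations along branches of the old one. Thus $\varrho_\xi(\sigma,A)\leqslant(2\sigma)^p$ for the norm $|\cdot|$.
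\end{proof}

To separate the classes we use diagonal operators on a $c_0$ sum. An example of this form, for $\xi=0$ and with other summands, appears in \cite{Csum}.

\begin{proposition}\label{examples}
For every ordinal $\xi$ and $1<u\leqslant\infty$, there is an operator $A_u\notin\mathfrak D_\xi$ such that, for $1<p\leqslant\infty$, $A_u\in\mathfrak A_{\xi,p}$ if and only if $p\leqslant u$.
\end{proposition}

\begin{proof}
The $\gamma$th Cantor--Bendixson derivative of the ordinal interval $[0,\omega^\gamma]$ is a single point for $\gamma>0$. So the derivative of order $\omega^\xi m$ of $S_n=[0,\omega^{\omega^\xi n}]$ is non-empty exactly when $m\leqslant n$. Put $w_n=n^{1/u-1}$, which decreases to $0$. On $X=(\bigoplus_nC(S_n))_{c_0}$, let $A_u$ multiply the $n$th summand by $w_n$. Let
$$K_n=\{w_n\delta_\gamma:\gamma\in S_n\},\qquad K=\{0\}\cup\bigcup_nK_n\subset X^*,$$
where the point masses in $K_n$ act on the $n$th summand. Then $K$ is weak$^*$-compact and $\|A_ux\|=\max_{x^*\in K}|x^*(x)|$. Hence $A_u^*B_{X^*}=\aco(K)$, and $\alpha_{\xi,p}(A_u)=\alpha_{\xi,p}(K)$ by Theorem \ref{hull}.

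Each $K_n$ is clopen in $K$ and homeomorphic to $S_n$, and its distinct points are at distance $2w_n$. The point $0$ has neighborhoods in $K$ of arbitrarily small diameter. So for $\ee>0$ and closed $L\subset K$, the set $s_\ee(L)$ is the union of the Cantor--Bendixson derivatives of those $L\cap K_n$ for which $\ee<2w_n$. A sequence $(\ee_i)_{i=1}^m$ of positive numbers is therefore admissible if and only if $\max_i\ee_i<2w_n$ for some $n\geqslant m$, that is, if and only if $\max_i\ee_i<2w_m$. Thus
$$\sup_m\Sigma_{\xi,q,m}(K)=2\sup_mw_mm^{1/q}=2\sup_mm^{1/u-1/p}.$$
This is positive, and it is finite exactly when $p\leqslant u$. Apply \eqref{four} and Corollary \ref{char}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is Theorem \ref{ideal}. Parts (ii) and (iii) are contained in Corollary \ref{char}, which also gives $\mathfrak D_\xi\subset\mathfrak A_{\xi,p}\subset\mathfrak D_{\xi+1}$ for every $1<p\leqslant\infty$. The operator $A_\infty$ shows that the first inclusion is strict. For $1<u<p$, the operator $A_u$ lies in $\mathfrak A_{\xi,u}\subset\mathfrak D_{\xi+1}$ but not in $\mathfrak A_{\xi,p}$, so the second is strict too. Proposition \ref{TA} gives $\mathfrak T_{\xi,p}\subset\mathfrak A_{\xi,p}$.

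Finally, let $p<r\leqslant\infty$, and let $r'$ be conjugate to $r$. If $A\in\mathfrak A_{\xi,r}$, then $\mathbf p_\xi(A)\leqslant r'<q$ by (ii) and Proposition \ref{count}(iii). Theorem \ref{renorm} gives $A\in\mathfrak T_{\xi,p}$. For $p<u<r$, the operator $A_u$ lies in $\mathfrak A_{\xi,u}\subset\mathfrak T_{\xi,p}$ but not in $\mathfrak A_{\xi,r}$. Hence $\mathfrak A_{\xi,r}\subsetneq\mathfrak T_{\xi,p}$.
\end{proof}

\end{document}
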